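\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\fp}{f.p.}

\title[Traces of polyharmonic Maass forms]{Traces of polyharmonic Maass forms in every weight and level, and a converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsusaka proved that traces of CM values and cycle integrals of polyharmonic weak Maass forms of weight $0$ and level $1$ are Fourier coefficients of polyharmonic forms of half-integral weight. We prove this for every even weight, every level and every periodic twist, with regularized cycle integrals at square discriminants. We then prove the converse: every polyharmonic weak Maass form of half-integral weight on a congruence subgroup is a finite sum of the resulting theta lifts. A form of depth $r$ comes from forms of depth $r+1$, and this bound is optimal. The Fourier expansion of the lift and its surjectivity hold for every Laplace eigenvalue.
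\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Zagier \cite{Z1,Z2} showed that Hurwitz class numbers and traces of singular moduli are coefficients of (mock) modular forms of weight $3/2$. Duke-Imamo\={g}lu-T\'{o}th \cite{DIT} found companions of weight $1/2$, in which cycle integrals take the place of CM values. Matsusaka \cite[Theorem 1.3]{Ma} extended both results to all polyharmonic weak Maass forms of weight $0$ on $\SL_2(\Z)$. His proof goes through Kloosterman sums, and at square discriminants his coefficients are defined by such sums and not by geodesics.

Two questions arise. Does the theorem hold in every weight and level, with a geometric meaning for the coefficients of square index? And which forms of half-integral weight are obtained in this way? We answer both.

We first fix the class of functions. Write $z=x+iy$ and $\tau=u+iv$ for points of the upper half plane $\HH$, and put $e(z)=e^{2\pi iz}$, $q=e(\tau)$ and $\theta(\tau)=\sum_{b\in\Z}q^{b^2}$. In even weight we allow any subgroup $\Gamma\subset\SL_2(\Z)$ of finite index. In weight $\kappa\in\Z+1/2$ we use the groups $\Gamma(N)$ with $4\mid N$, and the action
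\[
(F|_\kappa\gamma)(\tau)=\frac{\theta(\tau)}{\theta(\gamma\tau)}(c_\gamma\tau+d_\gamma)^{1/2-\kappa}F(\gamma\tau),\qquad\gamma\in\Gamma_0(4),
\]
where $(c_\gamma,d_\gamma)$ is the bottom row of $\gamma$. For other $\gamma\in\mathrm{GL}_2^+(\Q)$ we need $F|_\kappa\gamma$ only up to a constant factor. On functions of weight $\kappa$ put
\begin{gather*}
L=-2iy^2\partial_{\bar z},\qquad R=2i\partial_z+\kappa/y,\qquad F^\flat(z)=y^\kappa F(-\bar z),\\
\Delta=-RL,\qquad\mu_\kappa=\kappa(2-\kappa)/4,\qquad\Omega=\Delta+\mu_\kappa.
\end{gather*}
Thus $F^\flat$ has weight $-\kappa$. A smooth modular function $F$ of weight $\kappa$ which is $O(e^{Cy})$ at every cusp is a \emph{shifted polyharmonic weak Maass form of parameter $\mu$ and depth $r$} if $(\Omega-\mu)^rF=0$ (compare \cite{ALR}). It is \emph{polyharmonic} if $\mu=\mu_\kappa$, that is, if $\Delta^rF=0$. Depth $r+1/2$ means $L\Delta^rF=0$. As in \cite{Ma}, a depth is an upper bound. The holomorphic part $F^{\hol}$ is that of \cite{Ma}, and is recalled in Section \ref{s2}.

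Next we define the traces. A \emph{test function} is a function $\chi$ on rational binary quadratic forms $Q=[a,b,c]$ which is supported on a lattice and periodic modulo a sublattice. Genus characters are examples. Let $f$ be shifted polyharmonic of weight $2k$, and let $\Gamma$ fix both $f$ and $\chi$. Let $\mathcal{Q}_d$ be the set of rational forms of discriminant $d$. For $d>0$ put
\[
\Tr_d(f,\chi)=\sum_{Q\in\mathcal{Q}_d/\Gamma}\chi(Q)\int_{\Gamma_Q\backslash S_Q}f(z)Q(z,1)^{k-1}dz,
\]
where $S_Q$ is the geodesic $a|z|^2+bx+c=0$, oriented so that $dz/Q(z,1)>0$.

If $d$ is a square, $S_Q$ has two ends at cusps. Move an end to $\infty$ by $\sigma\in\SL_2(\Z)$, so that $Q\circ\sigma=[0,b,c]$, and put $x_Q=-c/b$. By Section \ref{s2},
\begin{equation}\label{dec}
(f|_{2k}\sigma)(z)=a_0(y)+\sum_{n\neq0}a_n^+(y)e(nx)+f^-(z).
\end{equation}
Here $f^-$ decays exponentially, the sum is finite, and the \emph{growing terms} $a_n^+(y)$ decay exponentially along $\arg y=-\pi$. We define the integral over the part $y>T$ of this end as
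\begin{equation}\label{reg}
\frac{(ib)^k}{|b|}\bigg(\int_T^\infty f^-(x_Q+iy)y^{k-1}dy+\fp\int_T^Ya_0(y)y^{k-1}dy+\sum_{n\ne0}e(nx_Q)\int_T^{e^{-\pi i}\infty}a_n^+(y)y^{k-1}dy\bigg).
\end{equation}
The last path passes below $0$. The finite part $\fp$ is the constant term of the expansion in the functions $Y^\alpha(\log Y)^j$ as $Y\to\infty$. The resulting cycle integral does not depend on $T$.

For $g$ shifted polyharmonic of weight $0$ and $j\in\Z$, put
\[
t_d^{(j)}(g,\chi)=\frac12\sum_{Q\in\mathcal{Q}_d/\Gamma}\chi(Q)\times
\begin{cases}
\sgn(Q)^j\,g(z_Q)/w_Q&\text{if }d<0,\\[3pt]
\displaystyle\sum_{\text{ends}}\ \sum_{n\neq0}\big(i\,\sgn(bn)\big)^j\alpha_n\,e(nx_Q)&\text{if $d>0$ is a square},
\end{cases}
\]
and $t_d^{(j)}=0$ for non-square $d>0$. Here $z_Q\in\HH$ is the root of $Q$, and $w_Q$ is the order of its stabilizer in the image of $\Gamma$ in $\mathrm{PSL}_2(\Z)$. The number $\alpha_n=\lim_{y\to\infty}e^{-2\pi|n|y}a_n^+(y)$ is formed from $g$ at the given end. Finally let $\partial f=L^kf$ if $k\ge0$ and $\partial f=R^{-k}f$ if $k<0$.

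\begin{thm}\label{Main1}
Let $k\in\Z$ and let $r\geq1$ be an integer. Let $f$ be a polyharmonic weak Maass form of weight $2k$ and depth $r$ on $\Gamma$, and let $\chi$ be a $\Gamma$-invariant test function.
\begin{enumerate}
\item Up to a constant term, the series
\[
\sum_{d>0}\Tr_d(f,\chi)q^d
\]
is the holomorphic part of a polyharmonic weak Maass form of weight $k+1/2$. Its depth is $r$ if $k\neq0,1$, and $r+1/2$ if $k=0,1$.
\item Let $\kappa=k+1/2$ or $\kappa=3/2-k$. Up to a constant term, the series
\[
\sum_{d\neq0}|d|^{\kappa/2-3/4}\,t_d^{(\kappa+1/2)}(\partial f,\chi)q^{-d}
\]
is the holomorphic part of a polyharmonic weak Maass form of weight $\kappa$ and depth $r$. Only finitely many $d>0$ contribute.
\end{enumerate}
The level of these forms depends only on $\chi$.
\end{thm}

\begin{rmk*}
The series of \cite[Theorem 1.3]{Ma} correspond to $k=0$, $\Gamma=\SL_2(\Z)$ and the genus character $\chi_D$, after rescaling $\tau$. For $f=j-744$, $\kappa=3/2$ and $\chi$ the indicator function of integral forms, (2) is Zagier's series $-q^{-1}-248q^3+\cdots$. The depth $r+1/2$ in (1) is already needed for $f=1$; see Section \ref{s4}.
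\end{rmk*}

The completions are built from the regularized Shintani lift $I(f,\chi)$ of Section \ref{s4}. It takes weight $2k\geq0$ to weight $k+1/2$. In Theorem \ref{FE} we compute its whole Fourier expansion, for every parameter $\mu\in\C$ and every depth. For $\kappa=k+1/2$ with any $k\in\Z$, and $f$ of weight $2|k|$, put
\[
\Lambda_\kappa(f,\chi)=L^{\max(0,-k)}I(f,\chi).
\]
Both $\Lambda_\kappa$ and $\Lambda_{-\kappa}^\flat$ take values in weight $\kappa$. Our second theorem says that they produce everything.

\begin{thm}\label{Main2}
Let $\kappa=k+1/2$ with $k\in\Z$, and let $F$ be a shifted polyharmonic weak Maass form of weight $\kappa$ on a congruence subgroup.
\begin{enumerate}
\item $F$ is a finite sum of functions $\Lambda_\kappa(f,\chi)(t\tau)$ and $\Lambda_{-\kappa}(f,\chi)^\flat(t\tau)$, where $t\in\Q_{>0}$ and the $f$ are shifted polyharmonic weak Maass forms on congruence subgroups.
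\item If $F$ is polyharmonic of depth $r$, the $f$ can be taken of parameter $k(1-k)$ and depth $r+1$. Up to a constant, $F^{\hol}$ is then a finite sum of series from Theorem \ref{Main1}, with $q$ replaced by $q^t$, attached to polyharmonic forms of weight $2k$ and depth $r+1$.
\item For every $r\geq1$ there is a polyharmonic $F$ of weight $9/2$ and depth $r$ which has no expression as in $(1)$ with all $f$ of depth $r$.
\end{enumerate}
\end{thm}

For instance, the coefficients of positive index of any cusp form, weakly holomorphic form or mock modular form of half-integral weight on a congruence subgroup are sums of a fixed finite number of traces. We do not optimize the level of the $f$, and we prove the bound on their depth only for polyharmonic $F$.

Theta lifts were used to extend the results of \cite{Z2,DIT} to higher level by Bruinier-Funke \cite{BF} and Bruinier-Funke-Imamo\={g}lu \cite{BFI} in weight $0$, and by Alfes-Neumann and Schwagenscheidt \cite{AS1,AS2} in other weights. The complete expansions in these papers are for harmonic forms. Li-Zemel \cite{LZ} treat nearly holomorphic forms. For Maass cusp forms see Katok-Sarnak \cite{KS} and, at square-free level, Strathausen \cite{St}. All these inputs are finite sums of shifted polyharmonic forms. The closest results to Theorem \ref{Main2} that we know are in level one. There the Zagier lifts of Duke-Jenkins \cite{DJ} were extended by Bringmann-Guerzhoy-Kane \cite{BGK}, who determined their image on harmonic forms with cuspidal shadow, and Poincar\'{e} series are matched in \cite{DIT,Ma}.

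We take the theta kernel from Shintani \cite{Sh} and the regularization of the lift from \cite{Bo,BFI}. The idea of lifting spectral families of Poincar\'{e} series is in \cite{BFI}, and the kernel used in Section \ref{s7} is essentially Niwa's \cite{Ni}. Moving the path in \eqref{reg} is in the spirit of \cite{BDE}. The dimension count in Section \ref{s3} follows \cite{LR,ALR}. Unlike \cite{BFI,AS2,LZ}, we construct no Green function for the kernel. We treat $\Omega$ as a matrix parameter in Whittaker's equation and identify each Fourier coefficient by its behavior as $v\to\infty$.

Sections \ref{s2} and \ref{s3} concern Whittaker functions and Maass-Poincar\'{e} series. The lift is defined in Section \ref{s4} and expanded in Section \ref{s5}. Theorems \ref{Main1} and \ref{Main2} are proved in Sections \ref{s6} and \ref{s7}.

\section{The Whittaker functions}\label{s2}

The operator $\Omega$ commutes with $L$, $R$, $\flat$ and the slash operators. In weight $\kappa$,
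\begin{equation}\label{RL}
RL=-(\Omega-\mu_\kappa),\qquad LR=-(\Omega-\mu_{\kappa+2}).
\end{equation}
For $n\neq0$, the function $A(y)e(nz)$ has $\Omega$-eigenvalue $\mu=s(1-s)$ if and only if
\begin{equation}\label{ode}
-y^2A''-(\kappa-4\pi ny)yA'=(\mu-\mu_\kappa)A.
\end{equation}
A basis of solutions is given by $y^{-\kappa/2}e^{2\pi ny}$ times
\[
W_{\sgn(n)\kappa/2,\,s-1/2}(4\pi|n|y)\quad\text{and}\quad\mathcal{M}^+_{\sgn(n)\kappa/2,\,s-1/2}(4\pi|n|y),
\]
where $\mathcal{M}^+_{\alpha,\nu}(y)=W_{-\alpha,\nu}(ye^{\pi i})$. Recall that $W_{\alpha,\nu}(y)$ is even and entire in $\nu$. It equals $e^{-y/2}y^\alpha(1+O(1/y))$ in closed subsectors of $|\arg y|<3\pi/2$, locally uniformly in $\nu$ \cite[Chapter 7]{Ol}. After multiplying by constants independent of $\mu$, we can therefore name the two solutions $A_{\kappa,n}$ and $B_{\kappa,n}$, with
\begin{equation}\label{asy}
A_{\kappa,n}(y,\mu)=1+O(1/y),\qquad B_{\kappa,n}(y,\mu)=y^{-\kappa}e^{4\pi ny}(1+O(1/y))\qquad(-\pi\le\arg y\le0).
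\end{equation}
They are entire in $\mu$. Each is the recessive solution on one of the two boundary rays, so it is determined by its behavior there. It follows that $A_{\kappa,n}(y,\mu_\kappa)=1$, and that
\begin{equation}\label{ops}
\begin{aligned}
L\big(A_{\kappa,n}e(nz)\big)&=\frac{\mu-\mu_\kappa}{4\pi n}A_{\kappa-2,n}e(nz),&\big(A_{\kappa,n}e(nz)\big)^\flat&=B_{-\kappa,-n}e(-nz),\\
L\big(B_{\kappa,n}e(nz)\big)&=4\pi nB_{\kappa-2,n}e(nz),&\big(B_{\kappa,n}e(nz)\big)^\flat&=A_{-\kappa,-n}e(-nz).
\end{aligned}
\end{equation}
An endomorphism $X$ of a finite-dimensional space can be substituted for $\mu$. By Cauchy's formula, \eqref{asy} remains true.

\begin{lmm}\label{mat}
Let $X$ be an endomorphism of a finite-dimensional space $E$. Let $c:E\to C^\infty(0,\infty)$ be a linear map with $\Omega(c(f)e(nz))=c(Xf)e(nz)$. Then there are unique $\alpha,\beta\in E^*$ such that
\[
c(f)(y)=\alpha\big(A_{\kappa,n}(y,X)f\big)+\beta\big(B_{\kappa,n}(y,X)f\big).
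\]
\end{lmm}

\begin{proof}
The map $c$ solves a second order linear system with values in $E^*$, whose solution space has dimension $2\dim E$. The displayed maps are solutions, and $(\alpha,\beta)\mapsto c$ is injective by \eqref{asy}.
\end{proof}

Apply this to the Fourier coefficients of a shifted polyharmonic form $f$ at a cusp, with $E=\C[\Omega]f$ and $X=\Omega$. The $n$-th coefficient splits into a part built from $W$ and a part $a_n^+(y)$ built from $\mathcal{M}^+$. The growth condition forces $a_n^+=0$ for large $|n|$. For such $n$, the coefficient of $f$ at height $y\ge y_0$ is the coefficient at height $y_0$ of
\[
(y/y_0)^{-\kappa/2}\,W(4\pi|n|y,\Omega)\,W(4\pi|n|y_0,\Omega)^{-1}f,
\]
where $W(\cdot,\mu)=W_{\sgn(n)\kappa/2,s-1/2}$. It is therefore $O((y/y_0)^Ce^{-2\pi|n|(y-y_0)})$. Hence the sum $f^-$ of all the $W$-parts decays exponentially, and so do its derivatives. This proves \eqref{dec}, and shows that $L$ and $R$ preserve the growth condition. The estimate is locally uniform in holomorphic families of eigenfunctions. The constant term $a_0(y)$ is a combination of the functions $y^{s-\kappa/2}(\log y)^j$ and $y^{1-s-\kappa/2}(\log y)^j$.

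If $F$ is polyharmonic, its $n$-th term is thus $e(nz)$ times a unique combination of the derivatives $\partial_\mu^jA_{\kappa,n}$ and $\partial_\mu^jB_{\kappa,n}$ at $\mu=\mu_\kappa$. The \emph{holomorphic part} $F^{\hol}$ consists of the multiples of $A_{\kappa,n}(y,\mu_\kappa)e(nz)=e(nz)$, together with the constant. Differentiating in $s$ instead of $\mu$ only mixes the derivatives of order $j\geq1$ among themselves. So this agrees with \cite[Definition 2.3]{Ma}.

The next integral governs the square indices. Put $U_n(y,\mu)=\mathcal{M}^+_{0,s-1/2}(4\pi|n|y)$, so that $U_n\sim e^{2\pi|n|y}$. Let $\mathcal{C}$ be a path from $e^{-\pi i}\infty$ to $+\infty$ passing below $0$.

\begin{lmm}\label{contour}
Let $k\geq0$, $n\neq0$, $d>0$, $v>0$ and $\varepsilon=\pi n^2/(4dv)$. Then
\[
\int_{\mathcal{C}}U_n(y,\mu)y^{-k-1}e^{-\varepsilon y^2}dy=2\sqrt d\,|n|^k(4d)^{-k-1}B_{k+1/2,d}\Big(v,\frac\mu4+\frac3{16}\Big).
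\]
\end{lmm}

\begin{proof}
Call the integral $K(v)$ and put $\delta=v\partial_v$. We have $y^2U_n''=(4\pi^2n^2y^2-\mu)U_n$. Integrating by parts twice gives
\begin{equation}\label{Kode}
\big((2\delta+k)(2\delta+k-1)+\mu-16\pi dv\,\delta\big)K=0.
\end{equation}
This is \eqref{ode} with weight $k+1/2$, index $d$ and parameter $\mu/4+3/16$.

Continue $K$ to $\arg v=-\pi$, rotating $\mathcal{C}$ by half the angle through which $v$ turns. The path can then be moved to the vertical line $y=y_0+t/\sqrt\varepsilon$, $t\in\mathbb{R}$, where $y_0=4dv/|n|$. On this line $-3\pi/2<\arg y<-\pi/2$, $|y|\geq|y_0|$ and $2\pi|n|y-\varepsilon y^2=4\pi dv-t^2$. Dominated convergence gives
\[
K(v)\sim y_0^{-k-1}\sqrt{\pi/\varepsilon}\,e^{4\pi dv}=2\sqrt d\,|n|^k(4d)^{-k-1}v^{-k-1/2}e^{4\pi dv}
\]
as $|v|\to\infty$. On this ray $B_{k+1/2,d}$ is the recessive solution, and the lemma follows.
\end{proof}

\section{The Maass-Poincar\'{e} series}\label{s3}

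In this section $\Gamma\subset\Gamma(4)$ is normal of finite index in $\SL_2(\Z)$, and $\Gamma=\Gamma(N)$ if $\kappa$ is half-integral. Forms on $\Gamma$ are then stable under $\SL_2(\Z)$. Let $N$ be the width of the cusp $\infty$. For $n\in N^{-1}\Z$ put $\varphi_{\kappa,0}(z,s)=y^{s-\kappa/2}$ and
\[
\varphi_{\kappa,n}(z,s)=\frac{\Gamma(s-\sgn(n)\kappa/2)}{\Gamma(2s)}\,y^{-\kappa/2}M_{\sgn(n)\kappa/2,\,s-1/2}(4\pi|n|y)e(nx)\qquad(n\neq0).
\]
Let $P_{\kappa,n}(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\varphi_{\kappa,n}|_\kappa\gamma$. This series converges for $\re(s)>1$, has eigenvalue $s(1-s)$, and continues meromorphically to $s\in\C$; see \cite[Section 3]{Fay} and \cite{Hej,Br}.

Let $u_n(s)$ be the growing term of $\varphi_{\kappa,n}$ if $n\neq0$, and let $u_0(s)=\varphi_{\kappa,0}$. By our choice of gamma factors, $u_n(s)$ is a non-zero constant, independent of $s$, times $B_{\kappa,n}e(nz)$ if $n>0$ and $A_{\kappa,n}e(nz)$ if $n<0$. For $\re(s)$ large, $\varphi_{\kappa,n}$ spans the solutions which are $O(y^{\re(s)-\kappa/2})$ as $y\to0$. So \eqref{ops} gives
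\begin{equation}\label{Lphi}
L\varphi_{\kappa,1}=c_\kappa\varphi_{\kappa-2,1},\qquad\varphi_{\kappa,n}^\flat=\varphi_{-\kappa,-n},
\end{equation}
with $c_\kappa\neq0$ independent of $s$. The same relations hold for $P_{\kappa,n}$.

\begin{prp}\label{span}
Let $\mu_0=s_0(1-s_0)$ with $\re(s_0)\geq1/2$. Every form $F$ of weight $\kappa$ and parameter $\mu_0$ on $\Gamma$ is a linear combination of Laurent coefficients at $s_0$ of the series $P_{\kappa,n}|_\kappa\gamma$, $\gamma\in\SL_2(\Z)$. If $\re(s_0)>1/2$, these series have at most simple poles at $s_0$, and for $F$ of depth $r$ the coefficients of order at most $r-1$ suffice.
\end{prp}

\begin{proof}
Let $P^{(j)}_n$ be the $j$-th Laurent coefficient of $P_{\kappa,n}$. By Section \ref{s2} it is a form of parameter $\mu_0$. For $n\neq0$ its only growing term is the $j$-th Taylor coefficient of $u_n(s)$, at $\infty$. These Taylor coefficients span all possible growing terms of index $n$.

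Suppose that $\mu_0$ is real. Let $g$ be an eigenform with eigenvalue $\mu_0$, square-integrable if $\re(s_0)>1/2$ and cuspidal otherwise. In the second case assume $n\neq0$. Green's formula gives
\begin{equation}\label{green}
\big\langle(\Omega-\mu_0)P_n^{(0)},g\big\rangle=c\,\overline{\hat g(n)},\qquad c\neq0,
\end{equation}
where $\hat g(n)$ is the $n$-th Fourier coefficient of $g$. Indeed, the only boundary term which survives is the Wronskian of $u_n(s_0)$ with the conjugate of the $n$-th term of $g$. Note that $(\Omega-\mu_0)P_n^{(0)}=(1-2s_0)P_n^{(-1)}-P_n^{(-2)}$.

\emph{The case $\re(s_0)>1/2$.} Cut off $u_n(s)$ smoothly to a neighborhood of $\infty$, and subtract the resulting automorphic function from $P_{\kappa,n}$. For $\re(s)$ large the difference is square-integrable. It is the resolvent $(\Omega-s(1-s))^{-1}$ applied to a compactly supported function which is entire in $s$. The operator $\Omega$ is self-adjoint with essential spectrum $[1/4,\infty)$. So the difference is an $L^2$-valued meromorphic function on $\re(s)>1/2$ with at most simple poles.

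Subtract from $F$ translates of the $P_n^{(j)}$ with $0\leq j\leq r-1$, so as to remove all growing terms and all terms $y^{s_0-\kappa/2}(\log y)^j$ at all cusps. The remainder and its images under powers of $\Omega$ are square-integrable. By self-adjointness the remainder is an eigenform. The residues $P_n^{(-1)}$ lie in the finite-dimensional $L^2$-eigenspace, and by \eqref{green} they span it.

\emph{The case $\re(s_0)=1/2$.} We may again remove the growing terms. Let $S$ be the space of cuspidal eigenforms with eigenvalue $\mu_0$. Let $V_r$ be the space of forms of depth $r$ and moderate growth which are orthogonal to $S$, and let $h$ be the number of cusps. Then $V_1$ injects into the $2h$-dimensional space of constant terms. By Green's formula its image is isotropic for the non-degenerate Wronskian form, so $\dim V_1\leq h$. Since $\Omega-\mu_0$ maps $V_r$ to $V_{r-1}$ with kernel $V_1$, we get $\dim V_r\leq rh$.

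The $h$ Eisenstein series are linearly independent over the meromorphic germs in $s$. If $s_0\neq1/2$, then $\mu=s(1-s)$ is a local coordinate. If $s_0=1/2$, write each series as $E'+(s-1/2)E''$ with $E',E''$ meromorphic in $\mu$. In both cases we obtain an $h$-dimensional space of families of eigenforms over the meromorphic germs in $\mu$. Its members which are holomorphic at $\mu_0$ form a free module of rank $h$ over the holomorphic germs, and a basis has linearly independent values at $\mu_0$. The first $r$ Taylor coefficients of the basis are $rh$ independent elements of $V_r$. Hence $V_r$ is spanned by Laurent coefficients of Eisenstein series. Finally, by \eqref{green} the projections to $S$ of the forms $(\Omega-\mu_0)P_n^{(0)}$, $n\neq0$, span $S$.
\end{proof}

\begin{cor}\label{surj}
The operator $\Omega-\mu_0$ is surjective on forms of parameter $\mu_0$ on $\Gamma$. Every polyharmonic form of weight $0$ on $\Gamma$ is $Lf$ for a polyharmonic form $f$ of weight $2$ on $\Gamma$.
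\end{cor}

\begin{proof}
A Laurent coefficient of $P_{\kappa,n}$ is the image of the corresponding coefficient of $P_{\kappa,n}/(s(1-s)-\mu_0)$. In weight $0$ we have $\Omega=-LR$.
\end{proof}

\section{The Shintani lift}\label{s4}

Let $k\geq0$ and $\kappa=k+1/2$. For $Q=[a,b,c]$ of discriminant $d$ put
\[
p=\frac{a|z|^2+bx+c}{y},\qquad\Phi_Q(v,z)=2\sqrt v\,Q(z,1)^ke^{-4\pi vp^2},\qquad\Theta_\chi(\tau,z)=\sum_Q\chi(Q)\Phi_Q(v,z)q^{d}.
\]
We use the following facts from \cite[Section 1]{Sh} and \cite[Theorem 4.1]{Bo}. In $z$, the series $\Theta_\chi$ has weight $-2k$ for $\Gamma$. In $\tau$, it has weight $\kappa$ for some $\Gamma(N)$ depending only on $\chi$. For $\gamma\in\SL_2(\Z)$ acting on $\tau$, we have $\Theta_\chi|_\kappa\gamma=\Theta_{\chi'}$ for another $\Gamma$-invariant test function $\chi'$.

Put $D=4\Omega_\tau-3/4$. Then
\begin{equation}\label{pde}
D\Theta_\chi=\Omega_z\Theta_\chi.
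\end{equation}
To check this classical identity, use $RQ=-2p$, $Rp=-\overline{Q}/y^2$, $Lp=-Q$ and $|Q|^2=y^2(p^2+d)$, where $Q=Q(z,1)$. With $\xi=4\pi vp^2$, both operators multiply $\Phi_Qq^d$ by
\[
k(1-k)-4\xi^2+(4k+6)\xi-2k-4\pi dv(4\xi-2).
\]

Define the Hermite polynomials $h_k$ by $\sum_kh_k(t,v)w^k/k!=\exp(tw-w^2/(16\pi v))$. Define the partial Fourier transform $\hat\chi$ by requiring
\[
\sum_c\chi([m/4,b,c])g(c)=\sum_n\hat\chi(m,b,n)\int_{\mathbb{R}} g(c)e(-nc)dc
\]
for all Schwartz functions $g$. The map $\chi\mapsto\hat\chi$ is a bijection on test functions. Poisson summation in $c$ gives
\begin{equation}\label{poisson}
\Theta_\chi=i^ky^{k+1}\sum_{m,b,n}\hat\chi(m,b,n)\Psi_{m,b,n},
\end{equation}
where, with $b'=b+mx/2$,
\[
\Psi_{m,b,n}=h_k\Big(b'-\frac{y(m\bar\tau+n)}{4v},v\Big)\exp\Big(-\frac{\pi y^2|m\tau+n|^2}{4v}\Big)e\Big(b'^2\tau+nx\Big(b+\frac{mx}4\Big)\Big).
\]
Let $\sigma\in\SL_2(\Z)$ run through representatives for the cusps of $\Gamma$, with widths $N_\sigma$. Put $\chi_\sigma(Q\circ\sigma)=\chi(Q)$. For $v,y\geq1$ and bounded $u$, \eqref{poisson} gives
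\begin{equation}\label{cusp}
\Theta_\chi|_{-2k}\sigma=i^ky^{k+1}\theta_\sigma(\tau)+O\big((vy)^Ce^{-cy^2/v}\big),\qquad\theta_\sigma(\tau)=\sum_b\hat\chi_\sigma(0,b,0)h_k(b,v)q^{b^2},
\end{equation}
and likewise for derivatives. Hermite's differential equation shows that $D\theta_\sigma=0$, and that $h_k(b,v)=b^kA_{\kappa,b^2}(v,3/16)$ for $b\neq0$. For $k=0,1$ the series $\theta_\sigma$ is holomorphic.

Let $\mathcal{F}_Y$ be $\Gamma\backslash\HH$ with the regions $\sigma\{y>Y\}$ removed, and let $d\omega=dx\,dy/y^2$. For $f$ shifted polyharmonic of weight $2k$ define
\[
I(f,\chi)(\tau)=\fp\int_{\mathcal{F}_Y}f(z)\Theta_\chi(\tau,z)\,d\omega.
\]
Shrinking $\Gamma$ multiplies the lift and all the traces by the same positive integer. Let $a_{\sigma,0}$ be the constant term of $f|_{2k}\sigma$, and fix $T>1$. By \eqref{cusp},
\begin{equation}\label{split}
I(f,\chi)=I^0(f,\chi)+i^k\sum_\sigma N_\sigma\theta_\sigma\cdot\fp\int_T^Ya_{\sigma,0}(y)y^{k-1}dy,
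\end{equation}
where $I^0$ is the absolutely convergent integral obtained by removing the main terms of \eqref{cusp} above height $T$.

\begin{prp}\label{lift}
The function $I(f,\chi)$ has weight $\kappa$, is $O(e^{Cv})$ at every cusp, and satisfies
\[
DI(f,\chi)=I(\Omega f,\chi)+\sum_\sigma\rho_\sigma(f)\theta_\sigma,\qquad\rho_\sigma(f)=i^kN_\sigma\fp\,(Y\partial_Y-1)\big(Y^ka_{\sigma,0}(Y)\big).
\]
If $f$ has parameter $\mu\neq0$ and depth $r$, then $\rho_\sigma(f)=0$, and $I(f,\chi)$ has parameter $\mu/4+3/16$ and depth $r$. If $\mu=0$, then $D^rI(f,\chi)$ is a combination of the $\theta_\sigma$.
\end{prp}

\begin{proof}
Modularity is inherited from $\Theta_\chi$. The growth at $\infty$ follows from \eqref{cusp}, since $\int_1^\infty e^{Cy-cy^2/v}dy=O(e^{C'v})$. Other cusps are handled by changing $\chi$. Now use \eqref{pde} and Green's formula on $\mathcal{F}_Y$. With $\tilde f=y^kf|\sigma$ and $\tilde\Theta=y^{-k}\Theta_\chi|\sigma$, the boundary term at $\sigma$ is $\int_0^{N_\sigma}(\tilde\Theta\,\partial_y\tilde f-\tilde f\,\partial_y\tilde\Theta)dx$ at $y=Y$. By \eqref{cusp} its finite part is $\rho_\sigma(f)\theta_\sigma$. The function $Y^ka_{\sigma,0}(Y)$ involves only the exponents $s$ and $1-s$, and these are non-zero if $\mu\neq0$.
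\end{proof}

For example, if $f=1$, $\Gamma=\SL_2(\Z)$ and $\chi$ is the indicator function of integral forms, then $4\Delta I(1,\chi)=-\theta$.

\section{The Fourier expansion of the lift}\label{s5}

We keep the notation of Section \ref{s4}. Let $A_d$, $B_d$ and $A_d^\natural$ be the operators obtained by putting $\mu=\Omega$ in the entire functions
\[
A_{\kappa,d}\Big(v,\frac\mu4+\frac3{16}\Big),\qquad B_{\kappa,d}\Big(v,\frac\mu4+\frac3{16}\Big),\qquad\frac{A_{\kappa,d}(v,\mu/4+3/16)-A_{\kappa,d}(v,3/16)}{\mu}.
\]
For $d>0$ put $\rho_d(f)=\sum_\sigma\rho_\sigma(f)\sum_{b^2=d}\hat\chi_\sigma(0,b,0)b^k$. This vanishes unless $d$ is a square and $f$ has parameter $0$.

\begin{thm}\label{FE}
For every shifted polyharmonic weak Maass form $f$ of weight $2k\geq0$,
\[
I(f,\chi)=c_0(v)+\sum_{d>0}\Big(\Tr_d(A_df,\chi)+\rho_d(A_d^\natural f)\Big)q^d+(-8\pi)^{-k}\sum_{d\neq0}|d|^{-k/2-1}t_d^{(-k)}(B_dL^kf,\chi)q^d,
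\]
where
\[
c_0(v)=2\sqrt v\,\chi(0)\fp\int_{\mathcal{F}_Y}f\,d\omega+2\sqrt v\sum_\sigma N_\sigma\fp\int_0^Ya_{\sigma,0}(y)\sum_{c\neq0}\chi_\sigma([0,0,c])c^ke^{-4\pi vc^2/y^2}\frac{dy}{y^2}.
\]
The first term of $c_0(v)$ is omitted if $k>0$.
\end{thm}

Write $I(f,\chi)=\sum_dc_d(f)q^d$. Then $c_d(f)$ is the finite part of the integral of $f\sum_{Q\in\mathcal{Q}_d}\chi(Q)\Phi_Q$. Fix $d$ and $v$, and consider a cusp $\sigma$. The forms with $Q\circ\sigma=[a,b,c]$ and $a\neq0$ contribute $O(e^{-cy^2})$ to $\sum|\chi(Q)\Phi_Q|$, because
\[
2p^2+d=(b+2ax)^2+2(ax^2+bx+c)^2/y^2+2a^2y^2.
\]
Forms with $a=0$ occur only if $d$ is a square or $0$. For all other $d$ the integral converges absolutely and unfolds to
\begin{equation}\label{unf}
c_d(f)=\sum_{Q\in\mathcal{Q}_d/\Gamma}\chi(Q)\int_{\Gamma_Q\backslash\HH}f\,\Phi_Q\,d\omega.
\end{equation}
For these $d$, Proposition \ref{lift} shows that Lemma \ref{mat} applies to $c_d$, with $E=\C[\Omega]f$ and $X=\Omega/4+3/16$. So it suffices to find the leading behavior as $v\to\infty$.

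\subsection{The case: $d>0$ not a square}\label{s5.1}

Use as coordinates $p$ and the arc length $\ell$ of the foot point on $S_Q$. Then $d\omega=d\ell\,dp/\sqrt d$, and $d\ell=\sqrt d\,dz/Q(z,1)$ on $S_Q$. The measures $2\sqrt v\,e^{-4\pi vp^2}dp$ have mass $1$ and concentrate at $p=0$. For $\eta>0$ the region $|p|\geq\eta$ contributes $O(\sqrt v\,e^{-4\pi(v-1)\eta^2})$, by absolute convergence at $v=1$. Hence $c_d(f)\to\Tr_d(f,\chi)$ for all $f\in E$. In Lemma \ref{mat} this forces $\beta=0$ and $\alpha=\Tr_d$.

\subsection{The case: $d<0$}

Here $p=\sgn(Q)\sqrt{|d|}\cosh\varrho$, where $\varrho$ is the distance from $z_Q$. Let $G(p)$ be the $k$-fold antiderivative of $e^{-4\pi vp^2}$ which decays rapidly as $\sgn(Q)p\to\infty$. Since $Lp=-Q(z,1)$ and $Q(z,1)$ is holomorphic, $\Phi_Q=2\sqrt v\,(-L)^kG(p)$. Integration by parts gives
\[
\int_\HH f\,\Phi_Q\,d\omega=2\sqrt v\int_\HH(L^kf)\,G(p)\,d\omega.
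\]
There are no boundary terms, since $f$ and its invariant derivatives have size $O(\exp(Ce^\varrho))$. As $v\to\infty$ we have $G(p)\sim(-8\pi vp)^{-k}e^{-4\pi vp^2}$ uniformly for $|p|\geq\sqrt{|d|}$. In polar coordinates $d\omega=|d|^{-1/2}\,d|p|\,d\phi$. Laplace's method shows that the integral is
\[
\Big(\tfrac12(-8\pi)^{-k}|d|^{-k/2-1}\sgn(Q)^k\,L^kf(z_Q)+o(1)\Big)v^{-\kappa}e^{4\pi dv}.
\]
In Lemma \ref{mat} this forces $\alpha=0$, and it gives the stated value of $\beta$.

\subsection{The case: $d>0$ a square}

Now $\Gamma_Q$ acts trivially. For each $Q$, split $\HH$ into the two horoballs of height $T$ at the ends of $S_Q$ and their complement. The contribution of the complements converges absolutely and unfolds as in \eqref{unf}. By the argument of Section \ref{s5.1}, it tends to the trace of the integrals over the truncated geodesics.

In the horoballs we unfold the translations. Each end of each class $Q$ then contributes $\chi(Q)$ times
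\[
\fp\int_T^Y\int_{\mathbb{R}}(f|\sigma)(z)\,\Phi_{[0,b,c]}(v,z)\,\frac{dx\,dy}{y^2}.
\]
Insert \eqref{dec} and substitute $x=x_Q+yt/b$, so that $p=t$ and $bz+c=y(t+ib)$. By dominated convergence, the contribution of $f^-$ tends to the first term of \eqref{reg}. For the other terms, the Gaussian integral gives
\[
\frac1{y^2}\int_{\mathbb{R}}\Phi_{[0,b,c]}\,e(nx)\,dx=\frac{i^k}{|b|}e(nx_Q)y^{k-1}G_n(y),\qquad G_n(y)=h_k\Big(b+\frac{ny}{4vb},v\Big)e^{-\varepsilon y^2},
\]
where $\varepsilon=\pi n^2/(4dv)$. Since $G_0=h_k(b,v)\to b^k$, the contribution of $a_0$ tends to the second term of \eqref{reg}.

For a growing term write
\[
\int_T^\infty a_n^+y^{k-1}G_n\,dy=\int_T^{e^{-\pi i}\infty}a_n^+y^{k-1}G_n\,dy+\int_{\mathcal{C}}a_n^+y^{k-1}G_n\,dy.
\]
On the first path $a_n^+$ decays exponentially, $G_n=O(1+|y|^k)$ for $v\geq1$, and $G_n\to b^k$. This part therefore produces the third term of \eqref{reg} in the limit.

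We evaluate the integral over $\mathcal{C}$ exactly. Rodrigues' formula reads
\[
G_n(y)=\Big(\frac{-b}{2\pi n}\Big)^ke^{2\pi ny}\,\partial_y^k\big(e^{-2\pi ny-\varepsilon y^2}\big).
\]
On functions $A(y)e(nz)$ the operator $L$ acts as $y^2\partial_y$, and $(y^2\partial_y)^k=y^{k+1}\partial_y^ky^{k-1}$. If $L^k(a(y)e(nx))=\tilde a(y)e(nx)$, then $k$ integrations by parts give
\begin{equation}\label{parts}
\int a(y)y^{k-1}G_n(y)dy=\Big(\frac b{2\pi n}\Big)^k\int\tilde a(y)y^{-k-1}e^{-\varepsilon y^2}dy
\end{equation}
on any path for which the boundary terms vanish. By \eqref{ops}, for $a=a_n^+$ the function $\tilde a$ is the growing term of $L^kf$. Thus $\tilde a(y)=\alpha_n(U_n(y,\Omega)L^kf)$, where $\alpha_n$ is the linear functional from Section \ref{s1}. By Lemma \ref{contour}, the path $\mathcal{C}$ contributes
\[
\frac{(i\,\sgn(bn))^k}{2(8\pi)^kd^{k/2+1}}\,e(nx_Q)\,\alpha_n(B_dL^kf).
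\]
The sum of these terms over $n$, the ends and the classes is
\[
b_d(f):=(-8\pi)^{-k}d^{-k/2-1}t_d^{(-k)}(B_dL^kf,\chi).
\]

We have shown that $c_d(f)-b_d(f)\to\Tr_d(f,\chi)$. By Proposition \ref{lift},
\[
D(c_d(f)q^d)=c_d(\Omega f)q^d+\rho_d(f)A_{\kappa,d}(v,3/16)q^d.
\]
The map $f\mapsto\rho_d(A_d^\natural f)$ satisfies the same inhomogeneous equation, and tends to $0$ by \eqref{asy}. The map $b_d$ satisfies the homogeneous equation. So Lemma \ref{mat} applies to $c_d(f)-b_d(f)-\rho_d(A_d^\natural f)$, and identifies it with $\Tr_d(A_df,\chi)$.

\subsection{The case: $d=0$}

The form $Q=0$ gives the first term of $c_0(v)$. Every other $Q$ belongs to exactly one cusp, where it becomes $[0,0,c]$. Unfolding gives the integral over the strips $0<y<Y$. This differs from the integral over $\mathcal{F}_Y$ by the horoballs of height $Y$ at which $a\neq0$, and these contribute $O(e^{-cY^2})$. Integration in $x$ gives the second term. Theorem \ref{FE} is proved.\qed

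\section{Proof of Theorem \ref{Main1}}\label{s6}

In this section $\equiv$ denotes equality up to an additive constant. Note that $\mu_{2k}=k(1-k)$ and $\mu_{k+1/2}=\mu_{2k}/4+3/16$. We may shrink $\Gamma$ so that Section \ref{s3} applies.

\subsection{The case: cycle integrals, $k\geq0$}\label{s6.1}

By Proposition \ref{lift}, $I(f,\chi)$ is polyharmonic of depth $r$ if $k\geq2$. If $k=0,1$, then $\Delta^rI(f,\chi)$ is holomorphic, so the depth is $r+1/2$. Expand the operators in Theorem \ref{FE} in Taylor series at $\Omega=\mu_{2k}$. The term with $A_d^\natural$ is present only for $k=0,1$, and then it involves only derivatives of $A_{\kappa,d}$ of positive order. Hence $I(f,\chi)^{\hol}\equiv\sum_{d>0}\Tr_d(f,\chi)q^d$.

\subsection{The case: cycle integrals, $k=-m<0$}\label{s6.2}

Let $f'$ have weight $2m$ and parameter $k(1-k)\neq0$. Then $\Lambda_{k+1/2}(f',\chi)=L^mI(f',\chi)$ is polyharmonic, with the same depth as $f'$. By \eqref{ops} and Theorem \ref{FE}, its holomorphic part is, up to a constant,
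\[
\sum_{d>0}(4\pi d)^{-m}\Tr_d(\Pi(\Omega)f',\chi)q^d,\qquad\Pi(\mu)=\prod_{i=0}^{m-1}\Big(\frac\mu4+\frac3{16}-\mu_{m+1/2-2i}\Big).
\]
None of the weights $m+1/2-2i$ equals $1/2-m$ or $3/2+m$, so $\Pi(k(1-k))\neq0$. Hence $f'\mapsto(\Pi(\Omega)f')^\flat$ is a depth-preserving bijection onto the polyharmonic forms of weight $2k$.

Put $\chi^\flat([a,b,c])=\chi([a,-b,c])$. Since $|Q(z,1)|^2=dy^2$ on $S_Q$, we have $\Tr_d(g^\flat,\chi^\flat)=d^{-m}\Tr_d(g,\chi)$ for $g$ of weight $2m$. For square $d$ this holds term by term in \eqref{reg}. Part (1) follows.

\subsection{The case: CM values}\label{s6.3}

Let $l,j\geq0$ and $\kappa=2j-l-1/2$. Let $f'$ have weight $2l$ and parameter $4\mu_\kappa-3/4$. The operator $\flat$ exchanges the $A$-terms and the $B$-terms, and $t_d^{(i+2)}=-\sgn(d)t_d^{(i)}$ for every $i\in\Z$. So \eqref{ops} and Theorem \ref{FE} give
\begin{equation}\label{CM}
\big((L^jI(f',\chi))^\flat\big)^{\hol}\equiv(-8\pi)^{-l}(-4\pi)^j\sum_{d\neq0}|d|^{\kappa/2-3/4}t_d^{(\kappa+1/2)}(L^lf',\chi)q^{-d}.
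\end{equation}
Only finitely many $d>0$ contribute, because the left side has finitely many growing terms.

Now let $m=\max(-k,k-1)$. The form $g=\partial f$ has parameter $-m(m+1)$ and depth $r$, and $\kappa\in\{1/2-m,\,3/2+m\}$. We must choose $f'$ with $L^lf'=g$. By \eqref{RL}, in weight $0$ we have
\begin{equation}\label{LR}
L^lR^l=R^lL^l=(-1)^l\prod_{i=0}^{l-1}\big(\Omega+i(i+1)\big),
\end{equation}
which is invertible on $\C[\Omega]g$ when $l\leq m$.

If $\kappa=1/2-m$ and $m\geq1$, take $l=m-1$ and $j=0$. If $\kappa=3/2+m$, take $l\in\{0,1\}$ with $l\equiv m\pmod2$, so that $j\geq1$. In both cases \eqref{LR} provides $f'$ of depth $r$. By Proposition \ref{lift}, $L^jI(f',\chi)$ has depth $r$; when $m=0$ we use that $L$ kills the holomorphic series $\theta_\sigma$.

There remains $m=0$, $\kappa=1/2$. Take $l=j=1$, and choose $f'$ with $Lf'=g$ by Corollary \ref{surj}. Then $f_0=\Omega^rf'$ is weakly holomorphic of weight $2$, and $LD^rI(f',\chi)=LI(f_0,\chi)$. In Theorem \ref{FE} for $f_0$ we have $Lf_0=0$, $A_df_0=f_0$ and $\rho_d(f_0)=0$. Moreover $a_{\sigma,0}$ is constant and $h_1(0,v)=0$. So the integral defining $c_0(v)$ converges, and the substitution $y\mapsto\sqrt v\,y$ shows that it does not depend on $v$. Thus $I(f_0,\chi)$ is holomorphic, and the depth is again $r$.

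In every case the level is that of $\Theta_\chi$ or $\Theta_{\chi^\flat}$.\qed

\section{Proof of Theorem \ref{Main2}}\label{s7}

Write the parameter of $F$ as $\mu_0/4+3/16$, where $\mu_0=s_0(1-s_0)$ and $\re(s_0)\geq1/2$. Put $s'=s/2+1/4$, so that $s'(1-s')=s(1-s)/4+3/16$. Let $\mathcal{T}$ be the span of the functions in part (1) with $f$ of parameter $\mu_0$. For part (2) we also require $f$ to have depth $r+1$; in that case $s_0=\max(k,1-k)\geq1$.

The space $\mathcal{T}$ is stable under $\mathrm{GL}_2^+(\Q)$. Indeed, every element of this group is a product of an element of $\SL_2(\Z)$ and an upper triangular matrix. The first only changes $\chi$. The second changes $t$, and multiplies $\chi(Q)$ by $e(x_0d)$ for some $x_0\in\Q$. We shall show that $\mathcal{T}$ contains the Laurent coefficients required by Proposition \ref{span}.

\subsection{Unary theta series}

\begin{lmm}\label{theta}
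Let $l\geq0$. Each series $\theta_\sigma$ of weight $l+1/2$ is a linear combination of lifts $I(f,\chi)$ with $f$ on a congruence subgroup and $\Omega f=0$.
\end{lmm}

\begin{proof}
Replacing $\chi$ by $\chi_\sigma$, we may take the cusp to be $\infty$. Choose $\Gamma=\Gamma(N)$ fixing $\chi$, with $4\mid N$. There is a weakly holomorphic function $g$ of weight $0$ on $\Gamma$ whose constant term is $1$ at $\infty$ and $0$ at the other cusps. Indeed, by Serre duality the terms of index $\leq0$ can be prescribed, provided they pair to zero with $M_2(\Gamma)$. Every non-zero element of $M_2(\Gamma)$ has a non-zero coefficient of positive index at $\infty$. So the pole at $\infty$ can be chosen to meet these finitely many conditions.

If $l=0$ put $f=g$. Otherwise choose $f_1$ with $Lf_1=g^\flat$ by Corollary \ref{surj}. Then $\Omega f_1=-Rg^\flat=0$, and we put $f=R^{l-1}f_1$. In both cases $\Omega f=0$ and $y^la_{\sigma,0}(y)=\lambda_\sigma+\lambda_\sigma'y$, where $\lambda_\sigma\neq0$ exactly at the cusp $\infty$.

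Put $f'(z)=2^lf(2z)$ and $\chi'([2a,b,c/2])=\chi([a,b,c])$, and conjugate $\Gamma$ accordingly. The integrand of $I(f',\chi')$ is the pullback of that of $I(f,\chi)$ under $z\mapsto2z$. Only the truncation changes: the height $Y$ is multiplied by a constant at each cusp, and by $2$ at $\infty$. By \eqref{split},
\[
I(f',\chi')-I(f,\chi)=i^lN\lambda_\infty(\log2)\,\theta_\infty.\qedhere
\]
\end{proof}

\subsection{Lifts of Poincar\'{e} series}

Let $l\geq0$ and $4\mid N$, and let $\psi$ be a Dirichlet character modulo $N$. Define $\chi_\psi$ by $\hat\chi_\psi(m,b,n)=\psi(n)$ for $m\in N\Z$ and $b,n\in\Z$, and by $0$ otherwise. Let $\Gamma$ be a principal congruence subgroup of $\Gamma(4)$ fixing all the $\chi_\psi$. Put $\vartheta_{m,n}=\sum_{b\in\Z}\Psi_{m,b,n}$, formed with $h_l$.

With $\theta(\tau,\zeta)=\sum_be(b^2\tau+b\zeta)$, the generating series $\sum_l\vartheta_{m,n}(2\pi iw)^l/l!$ equals
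\[
\exp\Big(\frac{\pi w^2-\pi y^2|m\tau+n|^2}{4v}\Big)\,e\Big(\frac{wmx}2-\frac{wy(m\bar\tau+n)}{4v}+\frac{mx^2(m\tau+n)}4\Big)\,\theta\big(\tau,w+x(m\tau+n)\big).
\]
For $\gamma\in\Gamma_0(4)$ and $J=c_\gamma\tau+d_\gamma$, Jacobi's formula is
\[
\theta(\gamma\tau,\zeta/J)=\frac{\theta(\gamma\tau)}{\theta(\tau)}\,e\Big(\frac{c_\gamma\zeta^2}{4J}\Big)\theta(\tau,\zeta).
\]
Substituting $(\gamma\tau,w/J)$ for $(\tau,w)$ gives $\vartheta_{0,\ell}|_{l+1/2}\gamma=\vartheta_{\ell c_\gamma,\ell d_\gamma}$. Write $\Gamma_\infty^+$ for the group of integral translations. Since $\psi(0)=0$, formula \eqref{poisson} becomes
\[
\Theta_{\chi_\psi}=i^ly^{l+1}\sum_{\ell\geq1}\psi(\ell)\sum_{\gamma\in\Gamma_\infty^+\backslash\Gamma_0(N)}\psi(d_\gamma)\,\vartheta_{0,\ell}|_{l+1/2}\gamma.
\]
For fixed $\tau$, the sum of the absolute values is $O(y^{-C}e^{-cy^2})$ on $y>0$. So for $\re(s)$ large we may unfold $P_{2l,n}$ and integrate termwise. Up to the width of $\Gamma$, this replaces $i^ly^{l+1}\vartheta_{0,\ell}$ by
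\[
S_\ell(\tau)=i^l\int_0^\infty\!\!\int_0^1\varphi_{2l,n}(z,s)\,y^{l-1}\sum_{b\in\Z}h_l\Big(b-\frac{\ell y}{4v},v\Big)e^{-\pi\ell^2y^2/4v}e(b^2\tau+\ell bx)\,dx\,dy.
\]

Let $n=1$. Only $\ell=1$, $b=-1$ survives. By \eqref{parts} and \eqref{Lphi}, $S_1$ is a non-zero constant, independent of $s$, times
\[
q\int_0^\infty\frac{\Gamma(s)}{\Gamma(2s)}M_{0,s-1/2}(4\pi y)\,y^{-l-1}e^{-\pi y^2/4v}dy.
\]
This integral satisfies \eqref{Kode} with $k=l$ and $d=1$, by the same integration by parts. As $v\to0$ it is asymptotic to
\[
\frac{\Gamma(s)}{2\Gamma(2s)}(4\pi)^s\,\Gamma\Big(\frac{s-l}2\Big)\Big(\frac{4v}\pi\Big)^{(s-l)/2}.
\]
Hence $S_1$ is a multiple of $\varphi_{l+1/2,1}(\tau,s')$. By the duplication formula, the factor is non-zero and independent of $s$.

Let $n=0$. Only $b=0$ survives, and Rodrigues' formula gives $S_\ell=\ell^{-s}C_l(s)\varphi_{l+1/2,0}(\tau,s')$, where
\[
C_l(s)=\tfrac12(2\pi i)^{-l}(s-1)\cdots(s-l)\,\Gamma\Big(\frac{s-l}2\Big)\Big(\frac4\pi\Big)^{(s-l)/2}.
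\]

Summing over $\psi$ restricts $\gamma$ to $\Gamma_\infty^+\backslash\Gamma_1(N)$, which has the same bottom rows as $\Gamma(N)_\infty\backslash\Gamma(N)$. For the Poincar\'{e} series of $\Gamma(N)$ we obtain
\begin{align}
P_{l+1/2,1}(\tau,s')&=c\sum_\psi I\big(P_{2l,1}(\cdot,s),\chi_\psi\big),\label{P1}\\
P_{l+1/2,0}(\tau,s')&=c'\sum_\psi I\Big(\frac{P_{2l,0}(\cdot,s)}{C_l(s)L(s,\psi)},\chi_\psi\Big),\label{P0}
\end{align}
with non-zero constants $c,c'$.

By \eqref{split}, the right sides are meromorphic on $\C$. Indeed $I^0$ commutes with Laurent expansion, $y^la_{\sigma,0}$ is a combination of $y^s$ and $y^{1-s}$ with meromorphic coefficients, and $\fp\int_T^Yy^{s-1}dy=-T^s/s$ for $s\neq0$. So \eqref{P1} and \eqref{P0} hold identically. The same formula shows that $I$ commutes with taking Laurent coefficients at $s_0$ if $s_0\neq1$. If $s_0=1$, it does so up to a combination of the $\theta_\sigma$, and these are lifts of forms of depth $1$ by Lemma \ref{theta}.

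\subsection{Proof of (1) and (2)}

By \eqref{P1} and \eqref{Lphi}, $P_{\kappa,1}$ is a sum of values of $\Lambda_\kappa$ on multiples of $P_{2|k|,1}$. Likewise $P_{\kappa,-1}=P_{-\kappa,1}^\flat$ is a sum of values of $\Lambda_{-\kappa}^\flat$. For $P_{\kappa,0}$ we use \eqref{P0} with $l=k$ if $k\geq0$. If $k<0$, we use it with $l=-k-1$ and apply $\flat$. All this holds for every $N$ divisible by $4$.

For any other index $n\neq0$, we have $\varphi_{\kappa,n}(\tau/|n|,s)=|n|^{\kappa/2}\varphi_{\kappa,\pm1}(\tau,s)$. So $P_{\kappa,n}(\tau/|n|,s)$ is a Poincar\'{e} series of index $\pm1$ for a conjugate of $\Gamma(N)$. This conjugate contains some $\Gamma(M)$ on which its multiplier system is the standard one. Hence $P_{\kappa,n}$ is a finite combination, with constant coefficients, of $\mathrm{GL}_2^+(\Q)$-translates of the series $P_{\kappa,\pm1}$ for $\Gamma(M)$. Taking Laurent coefficients and applying Proposition \ref{span} proves (1).

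In case (2), $s_0\geq1$ is an integer, so $1/L(s,\psi)$ is holomorphic at $s_0$. The pair $(l,s_0)$ used in \eqref{P0} is $(0,1)$, or $(l,l)$ with $l\geq1$, or $(l,l+2)$. In each case $C_l(s_0)$ is finite and non-zero. So all the families being lifted have at most simple poles at $s_0$. Proposition \ref{span} requires only coefficients of order at most $r-1$, and for such families these have depth $r+1$. This proves the first claim of (2).

By Sections \ref{s6.1} and \ref{s6.2}, the holomorphic part of $\Lambda_\kappa(f,\chi)$ is a series from Theorem \ref{Main1} (1). That of $\Lambda_{-\kappa}(f',\chi)^\flat$ is given by \eqref{CM} with $l=|k+1|$. It remains to write $L^lf'=\partial f$ with $f$ polyharmonic of weight $2k$ and depth $r+1$. If $k\geq0$, take $f=Lf'$. If $k<0$, use that $R^{|k|}L^{|k|}$ is invertible on forms of weight $0$ and parameter $k(1-k)$, by \eqref{LR}.

\subsection{Proof of (3)}

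The space $S_{9/2}(\Gamma_0(4))$ is spanned by
\[
g=\eta(2\tau)^{12}/\theta(\tau)^3=q-6q^2+\cdots.
\]
For $n=1,2$, let $F_n$ be the constant Laurent coefficient at $s=9/4$ of the series $P_{9/2,n}$ for $\Gamma(4)$. It is invariant under $\Gamma_1(4)$. The form $\Delta F_n$ is square-integrable and harmonic, hence a holomorphic cusp form. By \eqref{green} it is a non-zero multiple of $g$. So $F=F_1-cF_2$ is harmonic for some constant $c$.

Suppose that $F$ is a sum of lifts of forms of depth $1$. Inputs of parameter other than $-12$ lift to other generalized eigenspaces of $\Omega$, so we may discard them. The remaining lifts are harmonic by Proposition \ref{lift}. By Theorem \ref{FE}, the growing terms of $\Lambda_\kappa(f,\chi)(t\tau)$ have indices in $t\Q^{\times2}$, and those of $\Lambda_{-\kappa}(f,\chi)^\flat(t\tau)$ have indices in $-t\Q^{\times2}$. This holds at every cusp. Indeed, for $\gamma\in\SL_2(\Z)$ we can write
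\[
\begin{pmatrix}t&0\\0&1\end{pmatrix}\gamma=\gamma'\begin{pmatrix}t_1&*\\0&t_2\end{pmatrix},\qquad\gamma'\in\SL_2(\Z),\quad t_1t_2=t,
\]
and then $t_1/t_2\in t\Q^{\times2}$.

Let $F'$ be the sum of those lifts which belong to the class $\Q^{\times2}$. Since $2$ is not a square, $F'-F_1$ has no growing term at any cusp. Green's formula gives $\langle\Delta(F'-F_1),g\rangle=0$. This contradicts $\Delta F'=0$ and $\langle\Delta F_1,g\rangle\neq0$, and settles the case $r=1$.

For general $r$, Corollary \ref{surj} gives $\tilde F$ with $\Delta^{r-1}\tilde F=F$. Suppose that $\tilde F$ is a sum of lifts of forms of depth $r$, which we may again take of parameter $-12$. Applying $\Delta^{r-1}$ and Proposition \ref{lift} expresses $F$ by lifts of forms of depth $1$, which is impossible.\qed

\end{document}
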